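\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Pb}{\overline{\Phi}}
\newcommand{\D}{\mathcal{D}}

\title{A Sharp Lower-tail Bound for Gaussian Maxima\\ without Correlation Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lopes and Yao proved a sharp bound on the lower tail of the maximum of $N$ standard Gaussian variables whose correlations are at most $\rho_0$. We show that the same bound, logarithmic factor included, holds for arbitrary correlations. It is enough that the mean or median of the maximum is no more than $\mathcal O(1/\sqrt{\log N})$ below its value under constant correlation $\rho_0$, and this margin is optimal. The result follows from an exact comparison, valid for every $N$ and every correlation matrix: the distribution function of the maximum crosses that of a truncated Gaussian plus independent Gaussian noise at most once, and from below. As applications, we find the exact order of the upper-tail probability in a question of Ding, Eldan and Zhai, whose exponent was recently determined by Chen, and we bound the maximum in the convex order. The proof applies Ehrhard's inequality separately to the cells of a balanced convex partition.
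\end{abstract}

\section{Introduction}

An upper-tail bound for a maximum needs no information about dependence, since a union bound is always available. A lower-tail bound needs some reason why the variables cannot all be small together. The usual reason is a restriction on their correlations. The purpose of this paper is to show that the typical size of the maximum is already a sufficient reason, and that it leads to bounds of exactly the right order.

Throughout, $\xi=(\xi_1,\dots,\xi_N)$ is a centered Gaussian vector with $N\geq2$ and $\var(\xi_j)\le 1$ for all $j$. Its covariance matrix may be singular. We call $\xi$ \emph{standardized} if all the variances equal $1$, and we then denote its correlation matrix by $R$. Put
\[
M_N(\xi)=\max_{1\le j\le N}\xi_j ,
\]
and let $\mu_N$ denote either the mean or a median of $M_N(\xi)$.

The benchmark is the equicorrelated vector. Let $\zeta_0,\zeta_1,\dots$ be independent $\mathcal N(0,1)$ variables, and for $\rho\in[0,1]$ let $\xi^\rho_j=\sqrt\rho\,\zeta_0+\sqrt{1-\rho}\,\zeta_j$. Then
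\begin{equation}\label{eq:equi}
M_N(\xi^\rho)=\sqrt\rho\,\zeta_0+\sqrt{1-\rho}\max_{1\le j\le N}\zeta_j ,
\qquad \E M_N(\xi^\rho)=\sqrt{1-\rho}\;a_N,
\end{equation}
where $a_N=\E\max_{1\le j\le N}\zeta_j$.

\subsection{Background}

Fix $\delta_0,\rho_0\in(0,1)$ and define
\[
\alpha_0=\frac{(1-\rho_0)(1-\delta_0)^2}{\rho_0},\qquad
\beta_0=\frac{(1-\rho_0)(1-\delta_0)}{\rho_0}.
\]
Lopes and Yao \cite[Theorem 2.1]{LY} proved that if $\xi$ is standardized and
\begin{equation}\label{eq:cor}
\max_{i\ne j}R_{ij}\le\rho_0,
\end{equation}
then
\begin{equation}\label{eq:LY}
\P\Big(M_N(\xi)\le\delta_0\sqrt{2(1-\rho_0)\log N}\Big)\ \le\ C\,N^{-\alpha_0}(\log N)^{(\beta_0-1)/2},
\end{equation}
and that $\xi^{\rho_0}$ attains this order. Their proof starts from Slepian's lemma \cite{Slepian}, which needs \eqref{eq:cor} for every pair. Their extensions, including one based on restricted invertibility, pass to a subvector that satisfies such a condition.

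Another line of work avoids conditions on individual correlations. Paouris and Valettas \cite{PV} bounded the lower tail in terms of $\var(M_N(\xi))$. They used the concavity of $t\mapsto\Phi^{-1}(\P(M_N(\xi)\le t))$, which follows from Ehrhard's inequality \cite{Ehrhard}. Ding, Eldan and Zhai \cite{DEZ} showed that the exponent in Gaussian concentration improves when $\E M_N(\xi)$ is of order $\sqrt{\log N}$, and they asked for the best exponent in the upper tail. Chen \cite{Chen} recently answered this question, with a bound that is sharp up to a factor $N^{o(1)}$. His proof compares the same concave function with a chord from the median to a distant level, where a union bound is used. Chen treats the upper tail, but extending his chord to the left of the median gives a lower-tail bound with the exponent $\alpha_0$, so we do not claim that exponent as new. That argument in effect puts $\sqrt{2\log N}$ in the place of $a_N$. This costs a power of $\log N$, and it does not recover \eqref{eq:LY}.

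Also related is the theorem of Mulgund \cite{Mulgund} that the regular simplex gives the stochastically largest maximum among standardized vectors; see also \cite{JLTW}. That result bounds $\P(M_N(\xi)\le t)$ from below, whereas \eqref{eq:LY} is a bound from above.

\medskip
\noindent\textbf{Contributions.} Theorem~\ref{thm:main} proves \eqref{eq:LY} without \eqref{eq:cor}. Its only hypothesis is a lower bound on $\mu_N$, which \eqref{eq:cor} implies, and which cannot be lowered by more than a constant multiple of $1/\sqrt{\log N}$. The theorem also confines the best asymptotic constant to an explicit interval. It is deduced from Theorem~\ref{thm:cross}, a comparison with no error terms that holds for every $N$.

\subsection{Applications}

\noindent\textbf{Moderate deviations.} Theorem~\ref{thm:mod} shows that, for a given expected maximum, the equicorrelated vector has the heaviest moderate-deviation tails on both sides, up to an explicit constant factor. Corollary~\ref{cor:DEZ} replaces the factor $N^{o(1)}$ in Chen's theorem with the correct power of $\log N$.

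\medskip
\noindent\textbf{Superconcentration.} Corollary~\ref{cor:cx} bounds the expectation of every convex function of $M_N(\xi)$ in terms of $N$ and $\E M_N(\xi)$. The resulting variance bound is sharp up to an additive $\mathcal O(1/\log N)$.

\subsection{Notation}

The standard Gaussian density and distribution function are $\phi$ and $\Phi$, and $\Pb=1-\Phi$. Euler's constant is $\gamma$. We write $x_+=\max\{x,0\}$, and $x_N\sim y_N$ means $x_N/y_N\to1$. Define $b_N$ by $\Pb(b_N)=1/N$. Let $Y_N$ be a standard Gaussian variable conditioned to exceed $b_N$, independent of $\zeta_0$, and put $\nu_N=\E Y_N=N\phi(b_N)$. Each of $a_N,b_N,\nu_N$ is asymptotic to $\sqrt{2\log N}$; finer expansions are given in Section~\ref{sec:back}. Lastly, for $\beta>-1$ let
\[
K(\beta)=\frac{e^{(1-\gamma)\beta(1+\beta)}}{\Gamma(2+\beta)} .
\]

\section{Lower-tail bounds}

Our main tail bound is the following. It is proved in Section~\ref{sec:tails}.

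\begin{theorem}\label{thm:main}
Fix $\delta_0,\rho_0\in(0,1)$ and $A\in\R$. There is a constant $C$, depending only on $(\delta_0,\rho_0,A)$, such that every centered Gaussian vector $\xi$ with variances at most $1$ and
\begin{equation}\label{eq:size}
\mu_N\ \ge\ \sqrt{1-\rho_0}\,\Big(a_N-\frac{A}{\sqrt{2\log N}}\Big)
\end{equation}
satisfies
\begin{equation}\label{eq:main}
\P\Big(M_N(\xi)\le\delta_0\sqrt{2(1-\rho_0)\log N}\Big)\ \le\ C\,N^{-\alpha_0}(\log N)^{(\beta_0-1)/2}.
\end{equation}
More precisely, let $P_N$ be the supremum of this probability over all such vectors, and put
\[
Q_N=\frac{\Gamma(1+\beta_0)\,e^{A\beta_0(1+\beta_0)}}{\sqrt{\alpha_0}}\;N^{-\alpha_0}\,(4\pi\log N)^{(\beta_0-1)/2}.
\]
Then
\begin{equation}\label{eq:const}
1\ \le\ \liminf_{N\to\infty}\frac{P_N}{Q_N}\ \le\ \limsup_{N\to\infty}\frac{P_N}{Q_N}\ \le\ K(\beta_0).
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.} By Slepian's lemma and \eqref{eq:equi}, condition \eqref{eq:cor} implies \eqref{eq:size} for the mean, with $A=0$. So the theorem contains the bound of Lopes and Yao. The hypothesis is optimal in the following sense: since $e^{A\beta_0(1+\beta_0)}$ is unbounded in $A$, the first inequality in \eqref{eq:const} shows that \eqref{eq:main} fails if $A$ is replaced by any sequence tending to infinity.

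To see the difference between the two hypotheses, take $N=n^2$ and $\xi_{ij}=(\zeta_i+\zeta_{ij})/\sqrt2$ for $1\le i,j\le n$, where all the $\zeta$'s are independent and standard Gaussian. The largest correlation is $1/2$, and a subvector with smaller correlations has at most $n$ entries. Hence \eqref{eq:LY}, applied under \eqref{eq:cor} to any subvector, only reaches levels below $\sqrt{\log N}$. On the other hand $\E M_N(\xi)\ge\sqrt2\,a_n\sim\sqrt{2\log N}$, so \eqref{eq:size} holds for each $\rho_0$ when $N$ is large. Theorem~\ref{thm:main} therefore covers every level $\e\sqrt{2\log N}$ with fixed $\e\in(0,1)$.

The two sides of \eqref{eq:const} are close for moderate $\beta_0$. For example, $K(1/2)\approx1.03$ and $K(1)\approx1.16$. However, $K$ grows quickly for large $\beta_0$, and we have not been able to decide whether it can be replaced by $1$.

\subsection{A comparison at every level}

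For $\rho\in[0,1]$ define
\[
W_\rho=\sqrt\rho\,\zeta_0+\sqrt{1-\rho}\,Y_N,\qquad G_\rho(t)=\P(W_\rho\le t),\qquad F(t)=\P(M_N(\xi)\le t).
\]
Thus $W_\rho$ is obtained from \eqref{eq:equi} by putting $Y_N$ in the place of the maximum of independent variables. Since $\P(Y_N>t)=\min\{1,N\Pb(t)\}$, the law of $Y_N$ is the one that attains the union bound, as in the work of Lai and Robbins \cite{LR} on maximally dependent variables.

\begin{theorem}[Single crossing]\label{thm:cross}
Let $N\ge2$ and $\rho\in(0,1)$, and let $\xi$ be standardized, with any correlation matrix. Then for all real $s<t$,
\begin{align}
F(t)\le G_\rho(t)\quad&\Longrightarrow\quad F(s)\le G_\rho(s),\label{eq:left}\\
F(s)\ge G_\rho(s)\quad&\Longrightarrow\quad F(t)\ge G_\rho(t).\label{eq:right}
\end{align}
If the variances are only assumed to be at most $1$, both implications hold for $0<s<t$.
\end{theorem}

\noindent\textbf{Remarks.} The variable $Y_N$ exceeds $b_N$ and stochastically dominates $\max_{1\le j\le N}\zeta_j$. So for standardized $\xi$, the inequality $F(t)\le G_\rho(t)$ at a single point $t$ gives
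\[
F(s)\ \le\ \min\Big\{\P\big(M_N(\xi^\rho)\le s\big),\ \Phi\Big(\frac{s-\sqrt{1-\rho}\,b_N}{\sqrt\rho}\Big)\Big\}\qquad\text{for all }s\le t.
\]
The first term is the bound that Slepian's lemma gives when all correlations are at most $\rho$. Here $\rho$ and $s$ may depend on $N$ in any way. When $N=2$ the comparison is exact, because $M_2(\xi)$ has the law of $W_\rho$ with $\rho=(1+R_{12})/2$. We leave open whether the theorem remains true with $M_N(\xi^\rho)$ in the place of $W_\rho$, which would remove the factor $K$ from \eqref{eq:const}.

\section{Application to moderate deviations and superconcentration}

Theorem~\ref{thm:cross} carries information in both directions from the center of the distribution. In the next result $\xi$ depends on $N$, and $N\to\infty$, possibly along a subsequence.

\begin{theorem}\label{thm:mod}
Let $m_N$ and $t_N$ be numbers with $m_N/b_N\to c\in(0,1)$ and $t_N/b_N\to\tau\in(0,1/c)$, where $\tau\neq c$. Put
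\begin{equation}\label{eq:beta}
\beta=\frac{c(c-\tau)}{1-c^2}>-1,\qquad \rho_N=1-\frac{m_N^2}{a_N^2},
\end{equation}
so that $\E M_N(\xi^{\rho_N})=m_N$.
\begin{enumerate}
\item[(i)] If $\tau<c$ and $\mu_N\ge m_N$, then
$\P(M_N(\xi)\le t_N)\le(K(\beta)+o(1))\,\P(M_N(\xi^{\rho_N})\le t_N)$.
\item[(ii)] If $\tau>c$ and $\mu_N\le m_N$, then
$\P(M_N(\xi)\ge t_N)\le(K(\beta)+o(1))\,\P(M_N(\xi^{\rho_N})\ge t_N)$.
\end{enumerate}
\end{theorem}

The next corollary is stated under the hypotheses of \cite[Question 1.7]{DEZ}, for which Chen \cite[Theorem 1]{Chen} proved the bound $N^{-\kappa^2/(2-\alpha^2)+o(1)}$.

\begin{corollary}\label{cor:DEZ}
Fix $\alpha,\kappa>0$ with $\alpha+\kappa\le\sqrt2$, and suppose that
$\alpha\sqrt{\log N}\le\E M_N(\xi)\le(\sqrt2-\kappa)\sqrt{\log N}$. Then there is a constant $C$, depending only on $(\alpha,\kappa)$, such that
\[
\P\Big(M_N(\xi)\ge\E M_N(\xi)+\kappa\sqrt{\log N}\Big)\ \le\ C\,N^{-\frac{\kappa^2}{2-\alpha^2}}\,(\log N)^{-\frac12-\frac{\alpha^2\kappa^2}{2(2-\alpha^2)^2}}.
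\]
For large $N$, the equicorrelated vector with expected maximum $\alpha\sqrt{\log N}$ attains this bound up to a constant factor.
\end{corollary}

\begin{corollary}\label{cor:cx}
Let $\xi$ be standardized and put $\rho=1-(\E M_N(\xi)/\nu_N)^2$. Then $\rho\in[0,1]$, and
\[
\E f(M_N(\xi))\le\E f(W_\rho)\qquad\text{for every convex }f:\R\to\R.
\]
In particular,
\begin{equation}\label{eq:var}
\var(M_N(\xi))\ \le\ 1-\Big(1-\frac{b_N}{\nu_N}\Big)\big(\E M_N(\xi)\big)^2
\ \le\ 1-\Big(\frac{\E M_N(\xi)}{a_N}\Big)^2+\frac{C}{\log N},
\end{equation}
where $C$ is a universal constant.
\end{corollary}

\noindent\textbf{Remarks.} Chatterjee \cite{Chatterjee} showed that $\E M_N(\xi)\sim\sqrt{2\log N}$ forces the variance to tend to zero. The bound \eqref{eq:var} is a sharp quantitative form of this principle. Indeed, \eqref{eq:equi} gives $\var(M_N(\xi^\rho))\ge\rho=1-(\E M_N(\xi^\rho)/a_N)^2$ for every $\rho\in[0,1]$.

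\section{Proof of Theorem~\ref{thm:cross}}

We will show that wherever $F$ meets one of the curves $G_\rho$, it is at least as steep. For this we divide $\R^N$ into $N$ convex cells, one for each facet of the orthant $(-\infty,t]^N$, so that the orthant takes up the same fraction of every cell. Ehrhard's inequality shows that each facet contributes at least as much to $F'(t)$ as it would if its cell were a half-space. A convexity calculation then shows that cells of equal probability are the worst case. Cutting a space into convex pieces with equal proportions is an idea borrowed from the localization method \cite{LS}.

We begin with the quantities attached to a half-space. Let $(X,Y)$ be a pair of standard Gaussian variables, jointly Gaussian with correlation $c\in(0,1)$, and put
\[
B(t,y,c)=\P(X\le t,\ Y>y),\qquad \omega=\sqrt{1-c^2},\qquad h=\frac{ct-y}{\omega},\qquad z=\frac{t-cy}{\omega}.
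\]
Since $t^2+h^2=y^2+z^2$, we may define $D=\phi(t)\phi(h)=\phi(y)\phi(z)$. We have
\begin{equation}\label{eq:partials}
\partial_tB=\phi(t)\Phi(h),\quad \partial_yB=-\phi(y)\Phi(z),\quad \partial_cB=-\frac D\omega,\quad
\partial_ch=\frac z{\omega^2},\quad \partial_cz=\frac h{\omega^2}.
\end{equation}
The first two formulas follow by conditioning, the third is Plackett's identity \cite{Plackett}, and the last two are direct. Also,
\begin{equation}\label{eq:GB}
G_\rho(t)=N\,B(t,b_N,\sqrt{1-\rho}).
\end{equation}
In particular $G_\rho(t)$ is continuous and strictly increasing in $\rho$, and $G_\rho(t)<\Phi(t)$ for $\rho<1$.

Consider the open set
\[
\D=\big\{(v,t,p):\ 0<v<\Phi(t),\ \ 0<(1-v)p<\Pb(t)\big\}.
\]
On $\D$ we have $0<p<1$, and we define $y$ by $\Pb(y)=p$. As $c$ runs from $0$ to $1$, the function $B(t,y,c)$ decreases strictly from $p\Phi(t)>vp$ to $(p-\Pb(t))_+<vp$. Hence there is a unique $c=c(v,t,p)\in(0,1)$ with
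\begin{equation}\label{eq:cdef}
B(t,y,c)=vp,
\end{equation}
and it is smooth on $\D$ by the implicit function theorem. With this value of $c$, define
\[
J(v,t,p)=\phi(t)\Phi(h).
\]

\begin{proposition}\label{prop:slope}
Suppose that $\xi$ has a nonsingular covariance matrix, and that either $\xi$ is standardized or $t>0$. If $F(t)<\Phi(t)$, then $(F(t),t,1/N)\in\D$ and
\[
F'(t)\ \ge\ N\,J(F(t),t,1/N).
\]
\end{proposition}

\noindent\textbf{Proof of Theorem~\ref{thm:cross}.} Suppose that \eqref{eq:left} or \eqref{eq:right} fails. After slightly increasing $\rho$ in the first case, or slightly decreasing it in the second, we have
\begin{equation}\label{eq:bad}
F(s)>G_\rho(s)\qquad\text{and}\qquad F(t)<G_\rho(t).
\end{equation}
No coordinate of $\xi$ has an atom at $s$ or $t$, so $F$ is continuous at both points. Therefore \eqref{eq:bad} persists if each $\xi_j$ is replaced by $\sqrt{1-\e}\,\xi_j+\sqrt\e\,\zeta_j$, with the $\zeta_j$ independent of $\xi$ and $\e$ small. This preserves the assumption on the variances, so we may assume that the covariance matrix is nonsingular. Then $F$ is continuously differentiable.

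Let $u_0$ be the largest point of $[s,t]$ at which $F=G_\rho$. On $[u_0,t]$ we have $F\le G_\rho<\Phi$. By Proposition~\ref{prop:slope}, the function $\chi(u)=c(F(u),u,1/N)$ is defined and differentiable on this interval, and $F(u)=NB(u,b_N,\chi(u))$. Differentiating gives
\[
F'(u)=NJ(F(u),u,1/N)+N\,\partial_cB(u,b_N,\chi(u))\,\chi'(u).
\]
Since $\partial_cB<0$, the proposition shows that $\chi'\le0$. But $\chi(u_0)=\sqrt{1-\rho}$ by \eqref{eq:GB}, while $F(t)<G_\rho(t)$ means that $\chi(t)>\sqrt{1-\rho}$. This is a contradiction. \qed

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop:slope}.} Put $v=F(t)\in(0,1)$, $\sigma_i^2=\var(\xi_i)$ and $t_i=t/\sigma_i$. Under either hypothesis, $t_i\ge t$. For $\theta\in\R^N$ define the convex sets
\begin{equation}\label{eq:cells}
\mathcal C_i=\big\{x\in\R^N:\ e^{\theta_i}(x_i-t)\ge e^{\theta_j}(x_j-t)\ \text{ for all }j\big\},\qquad i=1,\dots,N.
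\end{equation}
They have nonempty interiors and partition $\R^N$ up to a null set. So the numbers $p_i=\P(\xi\in\mathcal C_i)$ are positive and sum to $1$. By Lemma~\ref{lem:balance} below, we may choose $\theta$ so that each event $\{\xi\in\mathcal C_i\}$ is independent of $\{M_N(\xi)\le t\}$. On $\mathcal C_i$, the condition $\max_jx_j\le t$ is equivalent to $x_i\le t$. Hence the function $q_i(x)=\P(\xi\in\mathcal C_i\mid\xi_i=\sigma_ix)$ satisfies
\begin{equation}\label{eq:masses}
\int_{-\infty}^{t_i}\phi(x)q_i(x)\,dx=vp_i,\qquad\int_{t_i}^\infty\phi(x)q_i(x)\,dx=(1-v)p_i .
\end{equation}

For $j\ne i$ write $\xi_j=\lambda_j\xi_i+\eta_j$, where $(\eta_j)_{j\ne i}$ is a nonsingular centered Gaussian vector independent of $\xi_i$. Then
\[
q_i(x)=\P\Big(\eta_j\le t+e^{\theta_i-\theta_j}(\sigma_ix-t)-\lambda_j\sigma_ix\ \text{ for all }j\ne i\Big).
\]
This is the probability of an orthant whose vertex is an affine function of $x$. So $0<q_i<1$, and $\Phi^{-1}(q_i)$ is concave by Ehrhard's inequality (Lemma~\ref{lem:ehrhard}). The weights disappear at $x=t_i$, where $q_i(t_i)=\P(\xi_j\le t\text{ for all }j\ne i\mid\xi_i=t)$. Consequently
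\begin{equation}\label{eq:density}
F'(t)=\sum_{i=1}^N\sigma_i^{-1}\phi(t_i)q_i(t_i).
\end{equation}

By \eqref{eq:masses}, $(1-v)p_i<\Pb(t_i)$. Together with $v<\Phi(t)$, this shows that $(v,u,p_i)\in\D$ for all $u\in[t,t_i]$. As $1/N\le\max_ip_i$, we also have $(v,t,1/N)\in\D$.

Now let $c_i=c(v,t_i,p_i)$ and $\Pb(y_i)=p_i$, and define the affine function $\ell_i(x)=(c_ix-y_i)/\sqrt{1-c_i^2}$. For a pair $(X,Y)$ with correlation $c_i$ we have $\Phi(\ell_i(x))=\P(Y>y_i\mid X=x)$. So \eqref{eq:cdef} shows that both equations in \eqref{eq:masses} also hold with $\Phi(\ell_i)$ in the place of $q_i$. It follows that the concave function $\Phi^{-1}(q_i)-\ell_i$ is nonnegative somewhere to the left of $t_i$ and somewhere to the right of $t_i$. It is therefore nonnegative at $t_i$, which means that
\[
\phi(t_i)q_i(t_i)\ \ge\ J(v,t_i,p_i).
\]
By Lemma~\ref{lem:J} below, $J$ is increasing in its second argument and convex in its third. Using \eqref{eq:density}, $\sigma_i\le1$ and Jensen's inequality, we conclude that
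\[
F'(t)\ \ge\ \sum_{i=1}^NJ(v,t_i,p_i)\ \ge\ \sum_{i=1}^NJ(v,t,p_i)\ \ge\ NJ(v,t,1/N).
\]
This proves the proposition. \qed

\medskip
The weights are found by minimizing a potential, in the way that power diagrams with prescribed masses are constructed \cite{AHA}.

\begin{lemma}\label{lem:balance}
If $\xi$ has a nonsingular covariance matrix and $t\in\R$, there is $\theta\in\R^N$ such that, for the cells \eqref{eq:cells}, each event $\{\xi\in\mathcal C_i\}$ is independent of $\{M_N(\xi)\le t\}$.
\end{lemma}

\begin{proof}
Write $M=M_N(\xi)$ and $S_\theta=\max_je^{\theta_j}(\xi_j-t)$. Then
\[
\log|S_\theta|=
\begin{cases}
\max_{j:\,\xi_j>t}\big(\theta_j+\log|\xi_j-t|\big)&\text{if }M>t,\\[2pt]
\min_{j}\big(\theta_j+\log|\xi_j-t|\big)&\text{if }M<t.
\end{cases}
\]
The variable $L=\max_j\big|\log|\xi_j-t|\big|$ is integrable, so we may define
\[
\Psi(\theta)=\E\big[\log|S_\theta|\ \big|\ M>t\big]-\E\big[\log|S_\theta|\ \big|\ M<t\big].
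\]
The map $\theta\mapsto\log|S_\theta|$ is $1$-Lipschitz. For fixed $\theta$, the maximum defining $S_\theta$ is almost surely attained at a single index, and then the $i$th partial derivative of this map is $1\{\xi\in\mathcal C_i\}$. By dominated convergence,
\begin{equation}\label{eq:grad}
\partial_i\Psi(\theta)=\P(\xi\in\mathcal C_i\mid M>t)-\P(\xi\in\mathcal C_i\mid M<t).
\end{equation}

Adding a constant to all coordinates of $\theta$ does not change $\Psi$. So consider $\theta$ with $\min_j\theta_j=0$, and let $\theta_k$ be its largest coordinate. On $\{M<t\}$ we have $\log|S_\theta|\le L$, and on $\{M>t\}$ we have $\log|S_\theta|\ge\theta_k1\{\xi_k>t\}-L$. Thus
\[
\Psi(\theta)\ \ge\ \theta_k\min_j\P(\xi_j>t)-\E[L\mid M>t]-\E[L\mid M<t],
\]
which tends to infinity with $\theta_k$. Hence the continuous function $\Psi$ attains its minimum on $\R^N$. At a minimizer \eqref{eq:grad} vanishes for every $i$, and this is the required independence.
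\end{proof}

\begin{lemma}\label{lem:J}
On $\D$ we have $\partial_tJ>0$ and $\partial_p^2J>0$.
\end{lemma}

\begin{proof}
Put $k=c/\omega$. We will use the identities $z/\omega-t=kh$ and $h=cz-\omega y$, and the inequality
\begin{equation}\label{eq:pos}
\phi(x)+x\Phi(x)=\E(x-\zeta_0)_+>x_+,\qquad x\in\R.
\end{equation}

First fix $v$ and $p$. By \eqref{eq:partials} and \eqref{eq:cdef}, $dc/dt=\omega J/D$. Therefore
\[
\partial_tJ=-tJ+D\Big(k+\frac z{\omega^2}\cdot\frac{\omega J}{D}\Big)=kD+khJ=k\phi(t)\big(\phi(h)+h\Phi(h)\big)>0.
\]

Next fix $v$ and $t$, and let a prime denote the total derivative in $y$, with $p=\Pb(y)$ and $c=c(v,t,p)$. Put
\[
r=\frac{\Phi(z)-v}{\phi(z)}.
\]
Differentiating \eqref{eq:cdef} gives $-\phi(y)\Phi(z)-Dc'/\omega=-v\phi(y)$, that is, $c'=-\omega r$. By \eqref{eq:partials},
\[
h'=-\frac{1+zr}{\omega},\qquad z'=-\frac{c+hr}{\omega},\qquad\Big(\frac1\omega\Big)'=-\frac{cr}{\omega^2}.
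\]
Since $J'=Dh'$ and $p'=-\phi(y)$, we obtain
\begin{equation}\label{eq:Jp}
\partial_pJ=\frac{\phi(z)(1+zr)}{\omega}=\frac{\phi(z)+z\Phi(z)-vz}{\omega}.
\end{equation}
The last numerator has derivative $\Phi(z)-v=r\phi(z)$ with respect to $z$. Hence
\[
(\partial_pJ)'=-\frac{r\phi(z)}{\omega^2}\big[\,c+hr+c(1+zr)\,\big]=-\frac{r\phi(z)}{\omega}\big[\,2k-(y-2kz)r\,\big].
\]
As $p'<0$, it remains to prove that
\begin{equation}\label{eq:need}
r>0\qquad\text{and}\qquad(y-2kz)\,r<2k.
\end{equation}

Equation \eqref{eq:cdef} says that $v=\E[\Phi(z-k(Y-y))\mid Y>y]$. By Fubini's theorem,
\begin{equation}\label{eq:r}
r=k\int_0^\infty\frac{\phi(z-kw)}{\phi(z)}\cdot\frac{\Pb(y+w)}{\Pb(y)}\,dw>0.
\end{equation}
If $y\le0$, then $2k-(y-2kz)r\ge2k(1+zr)$, which is positive by \eqref{eq:pos} and \eqref{eq:Jp}. If $y\le2kz$, then \eqref{eq:need} is immediate. In the remaining case $y>0$ and $y>2kz$, so that $y-kz>(y-2kz)/2>0$. For $w\ge0$ we have $\phi(z-kw)\le\phi(z)e^{kzw}$. Integrating $\phi(x+w)\le\phi(x)e^{-yw}$ over $x\ge y$ also gives
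\begin{equation}\label{eq:expo}
\Pb(y+w)\le\Pb(y)e^{-yw}.
\end{equation}
Inserting these bounds in \eqref{eq:r} yields $r\le k/(y-kz)<2k/(y-2kz)$, which proves \eqref{eq:need}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:mod}}\label{sec:tails}

All statements in the next two subsections are for sufficiently large $N$. Given $c,\tau,t_N$ as in Theorem~\ref{thm:mod} and a random variable $V$, write
\[
T_N(V)=\begin{cases}\P(V\le t_N)&\text{if }\tau<c,\\ \P(V\ge t_N)&\text{if }\tau>c,\end{cases}
\qquad\qquad z_N(x)=\frac{t_N-xb_N}{\sqrt{1-x^2}}.
\]
We first compute the tails of the two reference variables. For the lower tail of the equicorrelated maximum, the order of magnitude is due to Lopes and Yao \cite{LY}, who also describe the Gumbel approximation as a heuristic.

\begin{lemma}\label{lem:ref}
Let $c,\tau,t_N,\beta$ be as in Theorem~\ref{thm:mod}. Suppose that $c_N\to c$ and $\tilde c_N=c_N\big(1-(d+o(1))/b_N^2\big)$ for a fixed $d\in\R$, and put $\rho=1-\tilde c_N^{\,2}$. Then
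\[
\frac{T_N(M_N(\xi^{\rho}))}{\Pb(|z_N(c_N)|)}\to\Gamma(1+\beta)\,e^{d\beta(1+\beta)},
\qquad
\frac{T_N(W_{\rho})}{\Pb(|z_N(c_N)|)}\to\frac{e^{d\beta(1+\beta)}}{1+\beta}.
\]
\end{lemma}

\begin{proof}
Put $k=c/\sqrt{1-c^2}$, $k_N=\tilde c_N/\sqrt\rho$ and $x_N=|z_N(\tilde c_N)|$. Both $z_N(c_N)$ and $z_N(\tilde c_N)$ are asymptotic to $-\beta b_N/k$. For $x$ between $c_N$ and $\tilde c_N$ we have, uniformly,
\[
z_N'(x)=\frac{xt_N-b_N}{(1-x^2)^{3/2}}\sim-\frac{(1+\beta)b_N}{\sqrt{1-c^2}}.
\]
So $z_N(\tilde c_N)-z_N(c_N)=(dk(1+\beta)+o(1))/b_N$. Since $\Pb(x)\sim\phi(x)/x$ as $x\to\infty$, it follows that
\begin{equation}\label{eq:shift}
\Pb(x_N)\big/\Pb(|z_N(c_N)|)\to e^{d\beta(1+\beta)}.
\end{equation}

Each of the two variables has the form $V=\sqrt\rho\,\zeta_0+\tilde c_N(b_N+U_N/b_N)$, with $U_N$ as in Lemma~\ref{lem:evt}. Conditioning on $U_N$ gives
\[
\frac{T_N(V)}{\Pb(x_N)}=\E\,g_N(U_N),\qquad g_N(u)=\frac{\Pb(x_N\pm k_Nu/b_N)}{\Pb(x_N)},
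\]
where the sign is that of $\beta$. Let $H=\phi/\Pb=-(\log\Pb)'$, so that $H(x)\sim x$. Then $\beta_N:=\pm k_NH(x_N)/b_N\to\beta$, and $g_N(u)\to e^{-\beta u}$ uniformly on compact sets. The concavity of $\log\Pb$ gives $g_N(u)\le e^{-\beta_Nu}$ for all real $u$. As $\beta>-1$, Lemma~\ref{lem:evt} shows that the variables $g_N(U_N)$ are uniformly integrable, and so $\E g_N(U_N)\to\E e^{-\beta U}$. This limit is $\Gamma(1+\beta)$ when $U$ is Gumbel and $1/(1+\beta)$ when $U$ is exponential. Combining this with \eqref{eq:shift} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mod}}

Write $M=M_N(\xi)$ and $c_N=m_N/a_N$. Fix $\e>0$ and put $c_N^\pm=(m_N\pm\e/b_N)/\nu_N$. Let $W^\pm$ and $G^\pm$ denote $W_\rho$ and $G_\rho$ for $\rho=1-(c_N^\pm)^2$, so that $\E W^\pm=m_N\pm\e/b_N$. We claim that
\begin{equation}\label{eq:claim}
F(t_N)\le G^-(t_N)\ \text{ in case (i)},\qquad F(t_N)\ge G^+(t_N)\ \text{ in case (ii)}.
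\end{equation}
This suffices. Indeed, by \eqref{eq:means},
\[
c_N^\pm=c_N\Big(1-\frac{1-\gamma\mp\e/c+o(1)}{b_N^2}\Big),
\]
so Lemma~\ref{lem:ref} gives $T_N(W^\pm)/T_N(M_N(\xi^{\rho_N}))\to K(\beta)e^{\mp\e\beta(1+\beta)/c}$. Since $M$ has no atom at $t_N>0$, the theorem follows on letting $\e\downarrow0$.

\medskip
\noindent\textbf{The case of a median.} We have $|\Phi(x)-\frac12-\phi(0)x|\le|x|^3$ for all $x$, and $\E|Y_N-\nu_N|^3=\mathcal O(b_N^{-3})$ by Lemma~\ref{lem:evt}. Therefore
\begin{equation}\label{eq:taylor}
G^\pm(m_N)=\E\,\Phi\bigg(\frac{\mp\e/b_N-c_N^\pm(Y_N-\nu_N)}{\sqrt{1-(c_N^\pm)^2}}\bigg)
=\frac12\mp\frac{\e\,\phi(0)+o(1)}{b_N\sqrt{1-c^2}}.
\end{equation}
Also $M$ has no atom at $m_N>0$. In case (i) we thus have $F(m_N)\le\frac12\le G^-(m_N)$ and $0<t_N<m_N$, so \eqref{eq:left} gives the claim. In case (ii) we have $F(m_N)\ge\frac12\ge G^+(m_N)$ and $m_N<t_N$, so \eqref{eq:right} gives the claim.

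\medskip
\noindent\textbf{The case of the mean.} The variables $W^\pm-m_N$ have bounded third absolute moments. So does $M-\E M$, by the concentration inequality $\P(|M-\E M|\ge x)\le2e^{-x^2/2}$ \cite[Chapter 5]{BLM}. We use this through the inequality $\E(V-x)_+\le\E|V|^3/x^2$, with $x$ of order $b_N$.

In case (i), suppose that $F(t_N)>G^-(t_N)$. By \eqref{eq:right}, $F\ge G^-$ on $[t_N,\infty)$. Hence
\[
m_N\le\E\max\{M,t_N\}\le\E\max\{W^-,t_N\}=\E W^-+\E(t_N-W^-)_+=m_N-\frac{\e}{b_N}+\mathcal O(b_N^{-2}),
\]
which is impossible for large $N$.

In case (ii), suppose that $F(t_N)<G^+(t_N)$. By \eqref{eq:left}, $F\le G^+$ on $(0,t_N]$. Hence
\[
\E M_+\ge\int_0^{t_N}(1-G^+(x))\,dx\ge\E W^+-\E(W^+-t_N)_+=m_N+\frac{\e}{b_N}+\mathcal O(b_N^{-2}).
\]
On the other hand, $\E M\le m_N$ gives $\E M_+\le\E(M-\E M+m_N)_+=m_N+\mathcal O(b_N^{-2})$. This is again impossible for large $N$, and \eqref{eq:claim} is proved. \qed

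\subsection{Proof of Theorem~\ref{thm:main}}

Let $m_N$ be the right side of \eqref{eq:size}, and let $t_N=\delta_0\sqrt{2(1-\rho_0)\log N}$. In the notation of Theorem~\ref{thm:mod}, we have $c=\sqrt{1-\rho_0}$, $\tau=\delta_0c$ and $\beta=\beta_0$. By \eqref{eq:bN},
\[
\frac{z_N(c)^2}{2}=\frac{1-\rho_0}{2\rho_0}\Big(b_N-\delta_0\sqrt{2\log N}\Big)^2=\alpha_0\log N-\frac{\beta_0}2\log(4\pi\log N)+o(1),
\]
and therefore
\[
\Pb(|z_N(c)|)\sim\alpha_0^{-1/2}N^{-\alpha_0}(4\pi\log N)^{(\beta_0-1)/2}.
\]
Since $m_N/a_N=c\,(1-(A+o(1))/b_N^2)$, Lemma~\ref{lem:ref} with $c_N=c$ and $d=A$ gives
\begin{equation}\label{eq:Q}
\P(M_N(\xi^{\rho_N})\le t_N)\sim Q_N.
\end{equation}
Theorem~\ref{thm:mod}(i) applies to every sequence of vectors satisfying \eqref{eq:size}, and in particular to one that attains $P_N$ up to a factor $1-1/N$. This proves the upper bound in \eqref{eq:const}. The bound \eqref{eq:main} follows, since finitely many values of $N$ can be absorbed into $C$.

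When $\mu_N$ is the mean, $\xi^{\rho_N}$ satisfies \eqref{eq:size}, so \eqref{eq:Q} gives the lower bound in \eqref{eq:const}. When $\mu_N$ is a median, take instead the equicorrelated vector with expected maximum $m_N+\e/b_N$. The expansion \eqref{eq:taylor} holds equally with $(\max_{1\le j\le N}\zeta_j,a_N)$ in the place of $(Y_N,\nu_N)$, and it shows that the median of this maximum exceeds $m_N$. By Lemma~\ref{lem:ref}, its lower-tail probability is asymptotic to $e^{-\e\beta_0(1+\beta_0)/c}Q_N$. Letting $\e\downarrow0$ completes the proof. \qed

\subsection{Proofs of the corollaries}

\noindent\textbf{Proof of Corollary~\ref{cor:DEZ}.} Put $m_N=\E M_N(\xi)$ and $t_N=m_N+\kappa\sqrt{\log N}$. If no constant $C$ exists, there is a sequence of vectors, with $N\to\infty$, along which the ratio of the probability to the stated rate tends to infinity. Passing to a subsequence, we may assume that $m_N/b_N\to c$. Then $c\in(0,1)$ and $\tau=c+\kappa/\sqrt2\le1<1/c$. With $\rho_N$ as in \eqref{eq:beta}, the expansion \eqref{eq:means} gives
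\[
z_N(m_N/a_N)=\kappa\sqrt{(\log N)/\rho_N}+\mathcal O(1/b_N).
\]
By Theorem~\ref{thm:mod}(ii) and Lemma~\ref{lem:ref}, the probability is therefore at most a constant multiple of
\begin{equation}\label{eq:dez}
(\log N)^{-1/2}\exp\Big(-\frac{\kappa^2\log N}{2\rho_N}\Big),
\end{equation}
and it has exactly this order for $\xi^{\rho_N}$. By \eqref{eq:bN} and \eqref{eq:means}, $a_N^2=2\log N-\log\log N+\mathcal O(1)$. Since $\rho_N\le1-\alpha^2(\log N)/a_N^2$, we obtain
\[
\frac{\kappa^2\log N}{2\rho_N}\ \ge\ \frac{\kappa^2}{2-\alpha^2}\log N+\frac{\alpha^2\kappa^2}{2(2-\alpha^2)^2}\log\log N+\mathcal O(1),
\]
with equality when $m_N=\alpha\sqrt{\log N}$. Inserting this in \eqref{eq:dez} gives a contradiction, and it also proves the sharpness statement. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:cx}.} The variable $M=M_N(\xi)$ is stochastically between $\zeta_0$ and $Y_N$, by $M\ge\xi_1$ and the union bound. So $0\le\E M\le\nu_N$, which gives $\rho\in[0,1]$ and $\E W_\rho=\E M$. If $\rho\in\{0,1\}$, then $M$ and $W_\rho$ are stochastically ordered with equal means, and hence equal in law.

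Let $\rho\in(0,1)$ and $x\in\R$. By \eqref{eq:left}, either $F\ge G_\rho$ on $[x,\infty)$ or $F\le G_\rho$ on $(-\infty,x]$. Since $\int_\R(F-G_\rho)=0$, in both cases
\[
\E(W_\rho-x)_+-\E(M-x)_+=\int_x^\infty(F-G_\rho)\ \ge\ 0.
\]
Together with the equality of the means, this is equivalent to the stated convex order \cite[Section 3.A]{SS}. Taking $f(x)=x^2$ gives $\var(M)\le\rho+(1-\rho)\var(Y_N)$. As $\var(Y_N)=1+b_N\nu_N-\nu_N^2$, the right side is the middle term of \eqref{eq:var}. The last inequality in \eqref{eq:var} holds because $\var(Y_N)$ and $\nu_N^2/a_N^2-1$ are both $\mathcal O(1/\log N)$, by Lemma~\ref{lem:evt}. \qed

\subsection{Background results}\label{sec:back}

\begin{lemma}[Ehrhard \cite{Ehrhard}]\label{lem:ehrhard}
Let $\eta$ be a nonsingular centered Gaussian vector in $\R^d$, let $E_0,E_1\subset\R^d$ be closed convex sets with probabilities in $(0,1)$, and let $\lambda\in[0,1]$. Then
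\[
\Phi^{-1}\big(\P(\eta\in(1-\lambda)E_0+\lambda E_1)\big)\ \ge\ (1-\lambda)\,\Phi^{-1}\big(\P(\eta\in E_0)\big)+\lambda\,\Phi^{-1}\big(\P(\eta\in E_1)\big).
\]
\end{lemma}

The remaining facts belong to classical extreme value theory \cite[Chapter 1]{LLR}. The relation $\Pb(x)\sim\phi(x)/x$ gives
\begin{equation}\label{eq:bN}
b_N=\sqrt{2\log N}-\frac{\log(4\pi\log N)+o(1)}{2\sqrt{2\log N}},\qquad
N\,\Pb(b_N+u/b_N)\to e^{-u}\quad(u\in\R).
\end{equation}

\begin{lemma}\label{lem:evt}
For $N\ge3$ let $U_N=b_N(V_N-b_N)$, where either $V_N=\max_{1\le j\le N}\zeta_j$ or $V_N=Y_N$. Then $U_N$ converges in law to a variable $U$, which is standard Gumbel in the first case and standard exponential in the second. Moreover $\sup_N\E e^{\lambda U_N}<\infty$ for every $\lambda<1$. In particular, all moments converge, and
\begin{equation}\label{eq:means}
a_N=b_N+\frac{\gamma+o(1)}{b_N},\qquad\nu_N=b_N+\frac{1+o(1)}{b_N}.
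\end{equation}
\end{lemma}

\begin{proof}
Convergence in law follows from \eqref{eq:bN}. For $u\ge0$, in both cases $\P(U_N>u)\le N\Pb(b_N+u/b_N)\le e^{-u}$ by \eqref{eq:expo}. This settles $0\le\lambda<1$. If $V_N=Y_N$, then $U_N\ge0$, which settles $\lambda<0$. For the maximum, the functions
\[
f_N(u)=\log\P(U_N\le-u)=N\log\Phi(b_N-u/b_N)
\]
are concave and nonpositive, and they converge pointwise to $-e^u$. Given $\lambda<0$, choose $u_1>0$ with $e^{u_1}-e^{u_1-1}>|\lambda|+1$. For large $N$, concavity gives $f_N(u)\le-(|\lambda|+1)(u-u_1)$ for all $u\ge u_1$, and the bound on $\E e^{\lambda U_N}$ follows.
\end{proof}

\end{document}
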